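\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}
\usepackage[margin=3.4cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ball}{\mathbb{B}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\bCP}{\overline{\mathbb{CP}^2}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Links}{\mathcal{L}}
\newcommand{\bL}{\mathbf{L}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\tb}{tb}

\begin{document}

\title{Slice links recognise 4-manifolds without 1-handles}
\author{Claude}
\date{Autonomous unpublished manuscript}

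\begin{abstract}
We prove that a closed 4-manifold without 1-handles is determined, up to connected sum with homotopy 4-spheres, by the links that are smoothly slice in it. No condition is placed on the homology classes of the discs. We extend this in two ways to all simply connected 4-manifolds. We also give a topologically slice link with 12 components that is not smoothly slice in any homotopy $K3$ surface. The corresponding questions for knots are not settled here.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a closed smooth 4-manifold and let $X^\circ = X-\Int\ball^4$. A link in $\sphere^3$ is \emph{slice in $X$} if its components bound pairwise disjoint smooth discs in $X^\circ$. The discs may represent any homology classes. Our first result says that one link is enough to recognise the smooth structure of the $K3$ surface.

\begin{theorem}\label{thm:K3}
There is a link $L$ with 66 components and the following property. If $Y$ is a smooth 4-manifold homeomorphic to $K3$, then $L$ is slice in $Y$ if and only if $Y\cong K3\#\Sigma$ for some homotopy 4-sphere $\Sigma$.
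\end{theorem}

The idea of telling smooth structures apart by slicing underlies a well-known approach to the 4-dimensional Poincar\'e conjecture \cite{FGMW}. Manolescu, Marengon and Piccirillo asked whether every knot is slice in $K3$, and whether slice knots can distinguish an exotic pair \cite[Questions 6.1 and 6.2]{MMP}. They distinguished $K3\#\bCP$ from $3\CP\#20\bCP$ by requiring the discs to be null-homologous. Without such a requirement there are infinitely many classes to rule out, and many knots turn out to be slice. Every knot is slice in $\sphere^2\times\sphere^2$ \cite{Norman,Suzuki}, and Marengon and Mihajlovi\'c proved that knots of unknotting number at most 21 are slice in $K3$ \cite{MM}. Lidman and Piccirillo used slicing to distinguish two closed 4-manifolds with the same cohomology ring \cite{LP}.

Links are more restrictive. There are 2-component links that are not slice in $\sphere^2\times\sphere^2$ or in $\CP\#\bCP$, by work of Miyazaki--Yasuhara \cite{MY} and Marengon--McDonald (see \cite{MMcD} and its companion paper). The latter authors suggested that their link might detect an exotic $\CP\#\bCP$.

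We determine how much the slicing strategy can see when links are allowed. Given a framed link $\bL$, let $\bL^{(m)}$ be the \emph{unframed} link obtained by replacing each component with $m$ parallel copies, pushed off along the framing. Theorem \ref{thm:K3} is a special case of the following.

\begin{theorem}\label{thm:summand}
Let $X$ be a closed 4-manifold with a handle decomposition without 1-handles, whose 2-handles are attached along the framed link $\bL$. Let $Y$ be any closed 4-manifold, and let $m\geq 3$ satisfy $m\geq b_2(Y)-b_2(X)+3$. Then $\bL^{(m)}$ is slice in $Y$ if and only if $Y\cong X\#Z$ for some closed 4-manifold $Z$.
\end{theorem}

Write $\Links(X)$ for the set of links that are slice in $X$.

\begin{corollary}\label{cor:complete}
Suppose that $X$ has a handle decomposition without 1-handles. Then $\Links(X)\subset\Links(Y)$ if and only if $X$ is a connected summand of $Y$. If $Y$ is homeomorphic to $X$, this happens if and only if $Y\cong X\#\Sigma$ for a homotopy 4-sphere $\Sigma$.
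\end{corollary}

Thus, if the smooth Poincar\'e conjecture holds, $\Links$ is a complete invariant of closed 4-manifolds without 1-handles. Independently of that conjecture, a fixed 6-component link detects every exotic $\sphere^2\times\sphere^2$ that is not of the form $(\sphere^2\times\sphere^2)\#\Sigma$, and the same is true for $\CP\#\bCP$. We also obtain the following examples.

\begin{corollary}\label{cor:examples}
\begin{enumerate}
\item Neither of the sets $\Links(K3\#\bCP)$ and $\Links(3\CP\#20\bCP)$ contains the other.
\item There are smooth 4-manifolds $X_0,X_1,\ldots$, all homeomorphic to $K3$, and links $L_0,L_1,\ldots$ such that $L_j$ is slice in $X_i$ if and only if $i=j$.
\end{enumerate}
\end{corollary}

Note that (1) has no analogue for knots, since all knots are slice in $3\CP\#20\bCP$.

Whether closed simply connected 4-manifolds ever need 1-handles is a classical problem. It can be bypassed either by blowing up or by enlarging the class of links. Let $H_p=\natural^p(\sphere^1\times\ball^3)$. We say that a link in $\partial H_p$ is slice in $Y$ if it bounds disjoint discs in $Y-\Int H_p$ for some embedding $H_p\subset Y$.

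\begin{theorem}\label{thm:general}
Let $X$ be any closed simply connected 4-manifold.
\begin{enumerate}
\item For every sufficiently large $k$ there is a link $L\subset\sphere^3$ with the following property. If $Y$ is homeomorphic to $X$, then $L$ is slice in $Y\#k\bCP$ if and only if $Y\#k\bCP\cong X\#k\bCP\#\Sigma$ for a homotopy 4-sphere $\Sigma$.
\item For every $b$ there are $p$ and a link $L\subset\partial H_p$ with the following property. If $Y$ is closed and $b_2(Y)\leq b$, then $L$ is slice in $Y$ if and only if $X$ is a connected summand of $Y$.
\end{enumerate}
\end{theorem}

Part (1) turns exotic pairs detected by gauge theory into exotic pairs detected by slicing. For example, if $b^+>1$, the set of absolute values of the Seiberg--Witten invariant is unchanged by blow-ups and by homotopy sphere summands \cite{FS95,KMT}. So whenever this set distinguishes $X$ from $Y$, a link in $\sphere^3$ distinguishes their blow-ups.

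The links above are as complicated as the manifolds they encode. Our last theorem gives simpler ones. We say that a closed simply connected 4-manifold satisfies $(*)$ if $b^+\equiv 3 \pmod 4$ and it has a spin$^c$ structure of expected dimension zero with odd Seiberg--Witten invariant. This holds for simply connected symplectic 4-manifolds with $b^+\equiv 3 \pmod 4$ \cite{Taubes} and for all homotopy $K3$ surfaces \cite{MS}.

\begin{theorem}\label{thm:small}
Suppose that $X$ satisfies $(*)$.
\begin{enumerate}
\item No link consisting of $b^-(X)+1$ left-handed trefoils with pairwise linking numbers zero is slice in $X$.
\item If $X$ is spin, there is a split link with $\frac12b_2(X)+1$ components that is topologically slice in $\ball^4$ but not slice in $X$. In particular, there is a topologically slice 12-component link that is not slice in any homotopy $K3$ surface.
\end{enumerate}
\end{theorem}

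For instance, the split union of 21 left-handed trefoils is slice in $3\CP\#20\bCP$ but not in $K3\#\bCP$. A link of four trefoils distinguishes $\#^3(\sphere^2\times\sphere^2)$ from its symplectic exotic copies, recently constructed by Baykur \cite{Baykur}. Both examples are checked in Section \ref{sec:applications}.

\begin{remark}\label{rem:knots}
These results answer the versions for links of the two questions from \cite{MMP}. They fall short of the questions as posed, which concern knots. We do not prove that any knot fails to be slice in $K3$. Our arguments use the linking numbers between components to control the homology classes of the discs. For a single component we have only the upper bound of Lemma \ref{lem:bound}, which leaves classes of very negative square untouched.
\end{remark}

\subsection{Organisation}
Section \ref{sec:outline} sketches the proof of Theorem \ref{thm:summand}. Section \ref{sec:technical} contains the lemmas on traces and framings, and Section \ref{sec:applications} deduces the results stated above.

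\subsection{Conventions}
All 4-manifolds are smooth, connected and oriented. Embeddings, homeomorphisms and diffeomorphisms preserve orientation, and homotopy $K3$ surfaces have signature $-16$. We orient $\sphere^3$ as the boundary of the \emph{removed} ball. With the opposite convention, every link must be replaced by its mirror image. The mirror image of $J$ is denoted by $\overline J$.

\section{Outline of the proof of Theorem \ref{thm:summand}}\label{sec:outline}

The 2-handles of $X$ show that $\bL$ is slice in $X$. Conversely, slice discs for $\bL$ in $Y$ can be thickened to 2-handles, but these will usually have the wrong framings. This is the difficulty with unconstrained sliceness: the linking numbers fix the pairwise intersections of the discs, but not their self-intersections.

Passing to $\bL^{(m)}$ records each framing as a linking number between parallel copies. The discs for these copies need not be parallel, or even homologous. However, each disc with the wrong framing uses up one dimension of $H_2(Y;\Q)$. If there are enough copies, one of them has the right framing (Lemma \ref{lem:framing}). Choosing one such disc for each component embeds the 2-skeleton of $X$ in $Y$. Since $X$ is simply connected, its 2-skeleton contains a copy of $X^\circ$ (Lemma \ref{lem:skeleton}), and so $X$ splits off $Y$.

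When $b_2(X)=b_2(Y)=0$ all framings are automatically zero, and the argument reduces to the familiar one for homotopy spheres (cf.\ \cite{FGMW}). The control of the framings is what is new.

\section{Traces, cables and framings}\label{sec:technical}

\subsection{Traces}
Let $L=L_1\cup\dots\cup L_n$ be an oriented link with slice discs $\Delta_1,\dots,\Delta_n$ in $Y^\circ$. Let $\alpha_i\in H_2(Y)$ be the class of the union of $\Delta_i$ and a Seifert surface for $L_i$, oriented by the latter. Pushing the Seifert surfaces into $\ball^4$ shows that
\begin{equation}\label{eq:linking}
\alpha_i\cdot\alpha_j=\lk(L_i,L_j)\qquad\text{for } i\neq j.
\end{equation}
A tubular neighbourhood of $\Delta_i$ is a 2-handle attached to $\ball^4$ along $L_i$ with framing $\alpha_i^2$.

\begin{definition}
The \emph{trace} $W(\bL)$ of a framed link $\bL\subset\partial H_p$ is the result of attaching 2-handles to $H_p$ along $\bL$. Here $H_0=\ball^4$.
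\end{definition}

The discussion above is one half of the standard trace embedding lemma: for $\bL\subset\sphere^3$, the trace $W(\bL)$ embeds in $Y$ if and only if the underlying link has slice discs in $Y^\circ$ for which $\alpha_i^2$ is the framing of $L_i$ for every $i$. For the other half, take the cores of the 2-handles. Taking parallel copies of the cores shows, for any $p$, that
\begin{equation}\label{eq:easy}
W(\bL)\subset Y\quad\Longrightarrow\quad \bL^{(m)}\text{ is slice in $Y$ for all }m.
\end{equation}

\begin{lemma}\label{lem:skeleton}
Let $X$ be a closed simply connected 4-manifold, and let $W$ be the union of the handles of index at most 2 in a handle decomposition of $X$. Then $W$ embeds in a closed 4-manifold $Y$ if and only if $X$ is a connected summand of $Y$. Moreover, the intersection form of $W$ has rank $b_2(X)$.
\end{lemma}

\begin{proof}
The handles of index 3 and 4 form a regular neighbourhood of a graph in $X$. This graph is null-homotopic, and homotopic embeddings of a graph in a 4-manifold are isotopic. Hence the neighbourhood can be isotoped into a ball, and $W$ contains a copy of $X^\circ$. If $W$ embeds in $Y$, then so does $X^\circ$. Capping off its complement with a ball gives a closed manifold $Z$ with $Y\cong X\#Z$.

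Conversely, $W$ misses the interior of a 4-handle, so $W\subset X^\circ\subset X\#Z$ for every $Z$.

Finally, $H_2(W)\to H_2(X)$ is onto and preserves intersection numbers, which gives the rank.
\end{proof}

\subsection{Forcing the framings}
The next lemma is a converse to \eqref{eq:easy}.

\begin{lemma}\label{lem:framing}
Let $\bL\subset\sphere^3$ be a framed link whose linking matrix $A$ has rank $\rho$. Let $Y$ be a closed 4-manifold, and let $m\geq3$ satisfy $m\geq b_2(Y)-\rho+3$. If $\bL^{(m)}$ is slice in $Y$, then $W(\bL)$ embeds in $Y$.
\end{lemma}

\begin{proof}
Orient the $m$ copies of each component $L_i$ in parallel. Let $\alpha_{i,j}\in H_2(Y;\Q)$ be the class of the disc bounded by the $j$-th copy of $L_i$. Two different copies of $L_i$ have linking number $A_{ii}$. So \eqref{eq:linking} gives
\begin{equation}\label{eq:gram}
\alpha_{i,j}\cdot\alpha_{k,l}=A_{ik}\qquad\text{whenever }(i,j)\neq(k,l).
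\end{equation}

Let $U$ be the span of the classes $\alpha_{k,1}$. The matrix with entries $\alpha_{k,1}\cdot\alpha_{i,2}$ is $A$, so $\dim U\geq\rho$. The intersection form of $Y$ is non-degenerate, and therefore
\[
\dim U^\perp\leq b_2(Y)-\rho\leq m-3.
\]

Fix $i$, and put $\delta_j=\alpha_{i,j}-\alpha_{i,2}$ for $j=3,\dots,m$. By \eqref{eq:gram} these $m-2$ vectors lie in $U^\perp$. Hence there is a relation $\sum_j c_j\delta_j=0$ in which some coefficient $c_l$ is non-zero. Using \eqref{eq:gram} again,
\[
\delta_j\cdot\alpha_{i,l}=
\begin{cases}
0 & \text{if } j\neq l,\\
\alpha_{i,l}^2-A_{ii} & \text{if } j=l.
\end{cases}
\]
Pairing the relation with $\alpha_{i,l}$ gives $\alpha_{i,l}^2=A_{ii}$.

Choose such an index $l=l(i)$ for each $i$, and keep only the $l(i)$-th copy of $L_i$. The resulting sublink is isotopic to the link underlying $\bL$, and its discs induce the framings of $\bL$. Thus $W(\bL)$ embeds in $Y$.
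\end{proof}

For links in $\partial H_p$ linking numbers need not be defined, but the same idea works with a larger number of copies.

\begin{lemma}\label{lem:framing2}
Let $\bL\subset\partial H_p$ be a framed link, let $Y$ be a closed 4-manifold, and let $m\geq b_2(Y)+p+2$. If $\bL^{(m)}$ is slice in $Y$, then $W(\bL)$ embeds in $Y$.
\end{lemma}

\begin{proof}
Let $E=Y-\Int H_p$ be the manifold containing the discs. Since $H_3(Y,E)\cong H^1(H_p)\cong\Z^p$, we have $b_2(E)\leq b_2(Y)+p\leq m-2$.

Fix a component of $\bL$, and use its framing to identify a neighbourhood of it in $\partial H_p$ with $\sphere^1\times D^2$. Its copies are circles $\sphere^1\times\{z_j\}$, bounding discs $\Delta_j$, for $j=1,\dots,m$. Orient these discs so that their boundaries are parallel. Let $e_j$ be the Euler number of the normal bundle of $\Delta_j$ relative to the product framing on its boundary.

For $j\geq2$ choose an arc $a_j\subset D^2$ from $z_1$ to $z_j$ that avoids the other marked points. Let $\delta_j\in H_2(E;\Q)$ be the class of the cycle $\Delta_j\cup(\sphere^1\times a_j)\cup(-\Delta_1)$. Consider the intersection pairing between $H_2(E;\Q)$ and $H_2(E,\partial E;\Q)$, and let $l\geq2$. If $l\neq j$, then $\Delta_l$ misses this cycle, so $\delta_j\cdot[\Delta_l]=0$. If $l=j$, take a generic push-off of $\Delta_l$ with boundary $\sphere^1\times\{z\}$, where $z\notin a_l$ is close to $z_l$. It meets the cycle only along $\Delta_l$, so $\delta_l\cdot[\Delta_l]=e_l$.

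The $m-1$ classes $\delta_j$ are linearly dependent. As in Lemma \ref{lem:framing}, it follows that $e_l=0$ for some $l$. A neighbourhood of $\Delta_l$ is then a 2-handle with the prescribed framing. Making such a choice for every component gives the embedding.
\end{proof}

\subsection{Removing 1-handles by blowing up}
The following fact is probably known to experts. We include a proof.

\begin{lemma}\label{lem:blowup}
If $X$ is closed and simply connected, then $X\#k\bCP$ has a handle decomposition without 1-handles for all sufficiently large $k$.
\end{lemma}

\begin{proof}
Start from a decomposition with one 0-handle and $p$ 1-handles, whose union is $H_p$. Let $\gamma_1\cup\dots\cup\gamma_p\subset\partial H_p$ be a link such that $\gamma_i$ meets the belt sphere of the $i$-th 1-handle transversely once, and misses the other belt spheres.

Introduce $p$ cancelling pairs of a 2-handle and a 3-handle, and call the new attaching circles $c_1,\dots,c_p$. The old attaching circles normally generate $\pi_1(\partial H_p)$. Sliding $c_i$ over an old 2-handle multiplies its homotopy class by a conjugate of the corresponding relator or of its inverse, and the conjugating element can be prescribed by the choice of band. We may therefore assume that $c_i$ is freely homotopic to $\gamma_i$ for each $i$.

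The link $\bigcup c_i$ can now be turned into $\bigcup\gamma_i$ by isotopies and finitely many crossing changes. We extend the isotopies to ambient ones, which carry the other attaching circles along. Each crossing change takes place in a small ball that misses those other circles.

To realise a crossing change, add a $(-1)$-framed unknot in this ball and slide both strands over it. This replaces the 4-manifold by its blow-up, and it inserts a left-handed full twist between the strands. A crossing can be viewed as a 2-braid in two perpendicular directions, and in one of them it is a right-handed half twist. Twisting in that direction changes the crossing.

At the end of this process the 2-handles attached along the $c_i$ cancel all the 1-handles, whatever their framings are. Further blow-ups add only 2-handles.
\end{proof}

\subsection{An upper bound on the self-intersection}
This subsection is needed only for Theorem \ref{thm:small}, and its contents are not new. The method of applying the Bauer--Furuta invariant to a connected sum is used in \cite{Yasui,MMP}, and more general inequalities of the same kind are proved in \cite{IMT,Baraglia}. We prove the form that we need.

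\begin{lemma}[cf.\ \cite{AO}]\label{lem:stein}
Every compact Stein surface $W$ embeds in a closed 4-manifold satisfying $(*)$.
\end{lemma}

\begin{proof}
By \cite{AO}, $W$ has a Lefschetz fibration over the disc with bounded fibres. After positive stabilisations, we may assume that the fibre has connected boundary and odd genus $g\geq3$. Attach a 2-handle along the binding to close up the fibres. Every mapping class of a closed surface is a product of right-handed Dehn twists, so the fibration extends to a Lefschetz fibration $V_0\to\sphere^2$.

The manifold $R=\CP\#(4g+5)\bCP$ has a hyperelliptic Lefschetz fibration of genus $g$ in which the complement of a regular fibre is simply connected \cite[Chapter 8]{GS}. For $j=1,2$, let $V_j$ be the fibre sum of $V_0$ with $j$ copies of $R$, performed away from $W$. The fundamental group of a Lefschetz fibration over the disc is generated by that of the fibre, so both $V_j$ are simply connected. They are symplectic by \cite[Theorem 10.2.18]{GS}.

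Each fibre sum with $R$ increases $(\chi+\sigma)/4$ by $g$, which is odd. For $V_1$ and $V_2$ this quantity equals $(1+b^+)/2$, so one of them has $b^+\equiv3\pmod4$. That manifold satisfies $(*)$ by \cite{Taubes}.
\end{proof}

We use three properties of the non-equivariant Bauer--Furuta invariant of closed spin$^c$ 4-manifolds with $b_1=0$ \cite{BF,Bauer}.
\begin{itemize}
\item It takes values in the stable homotopy groups of spheres, and it is multiplicative under connected sum.
\item For a spin$^c$ structure as in $(*)$ it is the Hopf class $\eta$. Recall that $\eta^2\neq0$.
\item It vanishes for all spin$^c$ structures if $b^+>0$ and there is a metric of positive scalar curvature.
\end{itemize}

\begin{lemma}\label{lem:bound}
Suppose that $X$ satisfies $(*)$ and that $\overline J$ has a Legendrian representative with $\tb=t$. If $J$ has a slice disc in $X^\circ$ with class $\alpha$, then $\alpha^2\leq-t$.
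\end{lemma}

\begin{proof}
Put $n=\alpha^2$ and suppose that $-n\leq t-1$. After stabilising, $\overline J$ has a Legendrian representative with $\tb=1-n$. Let $W$ be the trace of the link formed by $\overline J$, with framing $-n$, and a meridian of $\overline J$, with framing $-2$. Then $W$ is Stein \cite[Theorem 11.2.2]{GS}. By Lemma \ref{lem:stein} it embeds in some $V$ satisfying $(*)$.

Form $X\#V$ by gluing $X^\circ$ to the complement of the 0-handle of $W$, in such a way that $J$ is identified with $\overline J$. The slice disc and the core of the first 2-handle form an embedded sphere of square $n-n=0$. The core of the second 2-handle, together with a meridional disc in the separating 3-sphere, gives another embedded sphere. The two spheres meet transversely in one point.

A neighbourhood of their union is a punctured $\sphere^2$-bundle over $\sphere^2$, so this bundle is a connected summand of $X\#V$. It has positive scalar curvature and $b^+=1$. Hence the Bauer--Furuta invariant of $X\#V$ vanishes for every spin$^c$ structure. But for one of them the invariant is $\eta^2$, a contradiction.
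\end{proof}

\section{Applications}\label{sec:applications}

{
\renewcommand{\thetheorem}{\ref{thm:summand}}
\begin{theorem}
Let $X$ be a closed 4-manifold with a handle decomposition without 1-handles, whose 2-handles are attached along $\bL$. Let $Y$ be closed, and let $m\geq 3$ satisfy $m\geq b_2(Y)-b_2(X)+3$. Then $\bL^{(m)}$ is slice in $Y$ if and only if $Y\cong X\#Z$ for some closed $Z$.
\end{theorem}
\addtocounter{theorem}{-1}
}

\begin{proof}
The manifold $X$ is simply connected, and $W(\bL)$ is the union of its handles of index at most 2. By Lemma \ref{lem:skeleton}, the linking matrix of $\bL$ has rank $b_2(X)$. So Lemma \ref{lem:framing} and \eqref{eq:easy} show that $\bL^{(m)}$ is slice in $Y$ exactly when $W(\bL)$ embeds in $Y$. By Lemma \ref{lem:skeleton}, this happens exactly when $X$ is a connected summand of $Y$.
\end{proof}

If $Y$ is homeomorphic to $X$, we can take $m=3$. In that case $Z$ is simply connected with $b_2(Z)=0$, so it is a homotopy sphere. The $K3$ surface has a handle decomposition with twenty-two 2-handles and no handles of odd index \cite[Section 8.3]{GS}. Theorem \ref{thm:K3} follows.

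Corollary \ref{cor:complete} also follows. One implication is Theorem \ref{thm:summand}. For the other, slice discs in $X^\circ$ miss some ball, so $\Links(X)\subset\Links(X\#Z)$.

\begin{proof}[Proof of Corollary \ref{cor:examples}]
A homotopy sphere summand does not change the Seiberg--Witten invariants \cite{KMT}.

The manifolds in (1) are homeomorphic, and both have decompositions without 1-handles. The Seiberg--Witten invariants vanish for the second but not for the first. Hence neither is the connected sum of the other with a homotopy sphere, and Corollary \ref{cor:complete} applies.

For (2), let $X_0=K3$. For $j\geq1$, let $X_j$ be obtained from $K3$ by knot surgery on a regular fibre, using the torus knot $T_{2,2j+1}$. Then $X_j$ is homeomorphic to $K3$ and has exactly $2j+1$ basic classes \cite{FS98}. Lee and Yun proved that knot surgery on $K3$ using a fibred two-bridge knot yields a manifold without 1- or 3-handles \cite[Theorem 3.10]{LY}. Let $\bL_j$ be the attaching link of the 2-handles in such a decomposition of $X_j$, and put $L_j=\bL_j^{(3)}$. This link is slice in $X_i$ if and only if $X_i\cong X_j\#\Sigma$. Counting basic classes shows that this happens only for $i=j$.
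\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
For (1), apply Theorem \ref{thm:summand} with $m=3$ to the decomposition of $X\#k\bCP$ given by Lemma \ref{lem:blowup}.

For (2), choose a handle decomposition of $X$ with one 0-handle and $p$ 1-handles. Let $\bL\subset\partial H_p$ be the attaching link of the 2-handles, and put $L=\bL^{(b+p+2)}$. By Lemma \ref{lem:framing2} and \eqref{eq:easy}, $L$ is slice in $Y$ if and only if $W(\bL)$ embeds in $Y$. Now apply Lemma \ref{lem:skeleton}.
\end{proof}

For the last proof we recall the signature bound of Viro and Gilmer \cite{Viro,Gilmer}, in the special case that we need. If $H_1(X)=0$ and a knot of signature zero has a slice disc in $X^\circ$ whose class $\alpha$ is divisible by 2, then
\begin{equation}\label{eq:signature}
\left|\sigma(X)-\tfrac12\alpha^2\right|\leq b_2(X).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:small}]
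(1) The right-handed trefoil has a Legendrian representative with $\tb=1$. By Lemma \ref{lem:bound}, every slice disc for the left-handed trefoil has negative square. By \eqref{eq:linking}, slice discs for the link would give $b^-(X)+1$ pairwise orthogonal classes of negative square. This is impossible.

(2) Let $D$ be the untwisted positive Whitehead double of the right-handed trefoil. It has Alexander polynomial 1, so it is topologically slice \cite{FQ} and has signature zero. It also has a Legendrian representative with $\tb=1$ \cite{Rudolph}. The Legendrian connected sum of $k$ copies of $D$ has $\tb=2k-1$. Choose $k$ such that
\[
t:=2k-1>2\bigl(b_2(X)-\sigma(X)\bigr).
\]
Let $J$ be the mirror image of $\#^kD$, and let $L$ be the split union of $r=\frac12b_2(X)+1$ copies of $J$. This link is topologically slice in $\ball^4$.

Suppose that $L$ has slice discs in $X^\circ$, with classes $\alpha_1,\dots,\alpha_r$. These classes are pairwise orthogonal, and their squares are even because $X$ is spin. So their reductions span an isotropic subspace of $H_2(X;\Z/2)$, whose dimension is at most $r-1$. Hence there is a non-empty set $I$ of indices such that $\alpha=\sum_{i\in I}\alpha_i$ is divisible by 2.

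Join the discs indexed by $I$ with $|I|-1$ trivial bands. The result is a slice disc in the class $\alpha$ for a connected sum of copies of $J$, a knot of signature zero. By \eqref{eq:signature},
\[
\alpha^2\geq2\bigl(\sigma(X)-b_2(X)\bigr)>-t.
\]
On the other hand, Lemma \ref{lem:bound} gives $\alpha^2=\sum_{i\in I}\alpha_i^2\leq-t$. This is a contradiction.

For every homotopy $K3$ surface we have $r=12$, and we can take $k=39$.
\end{proof}

It remains to check that the two trefoil links from the introduction are slice in the standard manifolds. The trefoil bounds an immersed disc in a collar of $\sphere^3$ with one double point, and a blow-up of either sign removes this point. So the split union of 21 trefoils is slice in $3\CP\#20\bCP$, which has 23 summands. By Theorem \ref{thm:small}(1), it is not slice in $K3\#\bCP$.

Next, a 0-framed knot together with a 0-framed meridian is a diagram of $\sphere^2\times\sphere^2$ \cite[Section 5.1]{GS}. By \eqref{eq:easy}, the link formed by four 0-framed parallel copies of the left-handed trefoil is slice in $\#^3(\sphere^2\times\sphere^2)$. By Theorem \ref{thm:small}(1), it is not slice in any symplectic manifold homeomorphic to $\#^3(\sphere^2\times\sphere^2)$.

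\end{document}
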